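\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\overline{\mathbb{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

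\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Quantum mixing for potentials of positive density]{Quantum mixing on large hyperbolic surfaces\\ for potentials of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n$ be a uniformly discrete sequence of compact hyperbolic surfaces which Benjamini--Schramm converges to $\bH$ and has no macroscopic bottlenecks. Quantum mixing for $-\Delta+V_n$ is known for uniformly bounded potentials with $\|V_n\|_{L^2}^2=o(\Vol(X_n))$. We allow $\|V_n\|_{L^2}^2\le\eps\Vol(X_n)$ with $\eps>0$ fixed, and we require no upper bound on $V_n$. In any spectral window we find an asymptotically invariant subspace, containing a proportion $1-\delta(\eps)$ of the states, on which the quantum variances tend to zero. An example shows that some proportion must be discarded. Nothing has to be discarded for clouds of well separated scatterers of any fixed strength on expanders, so for these we obtain quantum mixing in the thermodynamic limit. The proof rests on a rigidity theorem for stationary solutions of the Helmholtz equation and on Wronskian identities for the resolvent across a geodesic.
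\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Quantum ergodicity in the large-volume limit asks whether eigenfunctions with eigenvalues in a fixed window spread over a space whose size tends to infinity. It was proved for regular expander graphs by Anantharaman and Le Masson \cite{ALM}, and for hyperbolic surfaces by Le Masson and Sahlsten \cite{LS}. Hippi \cite{Hippi} added the off-diagonal estimates which make up quantum mixing in the sense of Zelditch \cite{Zel}. More general observables and locally symmetric spaces are treated in \cite{ASaha,BMMP}.

Potentials were brought into this picture by Hippi, Lequen, Mikkelsen, Sahlsten and Uebersch\"ar \cite{HLMSU}. They proved quantum mixing for
\[
H_n=-\Delta_{X_n}+V_n
\]
in sufficiently long windows, when the $V_n$ are uniformly bounded and $\|V_n\|^2_{L^2}=o(\Vol(X_n))$. They also asked how far this condition can be relaxed. Their proof compares the dynamics with the free one up to a time $T$, at the cost of a power of $T$ times $\|V_n\|_{L^2}^2/\Vol(X_n)$. If this ratio stays positive, $T$ cannot tend to infinity, and one gets only a small positive bound for the quantum variance. This excludes the thermodynamic limit, in which the number of scatterers is proportional to the volume. A wave then meets infinitely many scatterers, and localisation has to be ruled out.

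This paper treats that regime. We assume no independence or periodicity, and we make no hypothesis on the spectrum of a limiting operator.

\subsection{The main results}

Let $X_n=\Gamma_n\backslash\bH$ be compact connected hyperbolic surfaces. We write $\bar a$ for the mean of a function $a$ on $X_n$. Throughout the paper we assume the following.
\begin{enumerate}[\qquad\quad]
\item[\textbf{(BSC)}] For each $R$, the points of $X_n$ with injectivity radius at most $R$ have volume $o(\Vol(X_n))$.
\item[\textbf{(UND)}] The injectivity radii of the $X_n$ are bounded away from zero.
\item[\textbf{(ERG)}] If $\phi_n\in H^1(X_n)$ are uniformly bounded and $\|\nabla\phi_n\|^2_{L^2}=o(\Vol(X_n))$, then $\|\phi_n-\bar\phi_n\|^2_{L^2}=o(\Vol(X_n))$.
\end{enumerate}
The first two conditions are those of \cite{HLMSU}. The third excludes macroscopic bottlenecks and follows from a uniform spectral gap. We measure a potential $V$ on a surface $X$ by
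\[
\mathfrak m(V)=\fint_X\min\Big\{1,\int_{B(x,1)}|V|^2\Big\}\,dx\ \le\ \frac{4\|V\|^2_{L^2(X)}}{\Vol(X)},
\]
where the inner integral is taken in the universal cover. Our condition on the potentials is:
\begin{enumerate}[\qquad\quad]
\item[\textbf{(POT$_\eps$)}] $V_n\in L^\infty(X_n;\R)$, $V_n\ge-M$ and $\limsup_n\mathfrak m(V_n)\le\eps$.
\end{enumerate}
Here $M$ is a fixed constant, while $\sup V_n$ may grow arbitrarily fast.

Fix a compact interval $I\subset(\frac14,\infty)$ of positive length. Let $\Pi_n=\one_I(H_n)$ and $\cN_n=\rank\Pi_n$. Let $(\psi_j)$ be any orthonormal basis of eigenfunctions of the range of $\Pi_n$, with eigenvalues $\lambda_j=\frac14+s_j^2$, $s_j>0$. Given integers $L_n\to\infty$, cut $I$ into $L_n$ intervals $J$ of equal length. We call an orthogonal projection $P_n\le\Pi_n$ \emph{adapted} if it commutes with every $\one_J(H_n)$. In that case $\|[P_n,H_n]\|\to0$. For $\lambda_j\in J$ we define a probability measure on $X_n$ by
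\[
\mu_j(a)=\frac{\Tr(aP_n\one_J(H_n))}{\Tr(P_n\one_J(H_n))},
\]
with $\mu_j(a)=\bar a$ if the denominator vanishes. For $P_n=\Pi_n$ this is the local density of states. It replaces the volume measure, as it does on graphs \cite{AS}, because the potential no longer disappears in the limit. Suprema over $a$ run over all measurable $a$ on $X_n$ with $|a|\le1$.

\begin{theorem}\label{thm:main}
For every $I$, $M$ and $\delta>0$ there is $\eps>0$ with the following property. Suppose that $(V_n)$ satisfies {\normalfont\textbf{(POT$_\eps$)}}. Then every subsequence has a further subsequence along which there are integers $L_n\to\infty$, $L_n\le\log\Vol(X_n)$, and adapted projections $P_n$ with
\[
\rank P_n\ge(1-\delta)\,\cN_n,
\]
such that, with $P_n^\perp=1-P_n$,
\begin{enumerate}
\item[\emph{(1)}] $\displaystyle\lim_{n\to\infty}\sup_a\frac1{\cN_n}\sum_j\Big|\langle\psi_j,a\psi_j\rangle-\|P_n\psi_j\|^2\mu_j(a)-\langle P_n^\perp\psi_j,aP_n^\perp\psi_j\rangle\Big|^2=0$;
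\item[\emph{(2)}] $\displaystyle\lim_{\kappa\to0}\limsup_{n\to\infty}\sup_{a}\sup_{\tau\in\R}\frac1{\cN_n}\sum_{|s_j-s_k-\tau|<\kappa}\big|\langle P_n\psi_j,(a-\mu_j(a))P_n\psi_k\rangle\big|^2=0$;
\item[\emph{(3)}] $\displaystyle\limsup_{n\to\infty}\sup_a\frac1{\cN_n}\sum_j|\mu_j(a)-\bar a|^2\le\delta$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are quantum ergodicity and quantum mixing on the range of $P_n$. The limits in them are exactly zero although $\eps$ is fixed. One cannot take $P_n=\Pi_n$ in general: by Proposition~\ref{prop:sharp}, a proportion of order $\eps$ may have to be removed. Our second result shows that nothing is lost for clouds of separated scatterers, however strong each scatterer is.
\begin{enumerate}[\qquad\quad]
\item[\textbf{(SEP$_\eps$)}] $V_n=V_n'+V_n''$ with real $V_n',V_n''$, where $|V_n'|\le M$ and $|V_n''|\le\eps$. The lift of $V_n'$ to $\bH$ is supported in the $M$-neighbourhood of a $\Gamma_n$-invariant set whose points are at mutual distance at least $1/\eps$.
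\end{enumerate}

\begin{theorem}\label{thm:cloud}
Assume that the $X_n$ have a uniform spectral gap. For every $I$, $M$ and $\delta>0$ there is $\eps>0$ such that, if $(V_n)$ satisfies {\normalfont\textbf{(SEP$_\eps$)}}, then \emph{(1)--(3)} hold with $P_n=\Pi_n$, along the whole sequence and for any $L_n\to\infty$. In particular,
\begin{gather*}
\lim_{n\to\infty}\sup_a\frac1{\cN_n}\sum_j|\langle\psi_j,a\psi_j\rangle-\mu_j(a)|^2=0,\\
\lim_{\kappa\to0}\limsup_{n\to\infty}\sup_{a,\tau}\frac1{\cN_n}\sum_{\substack{j\ne k\\|s_j-s_k-\tau|<\kappa}}|\langle\psi_j,a\psi_k\rangle|^2=0 .
\end{gather*}
\end{theorem}

Letting $\delta\to0$ in Theorem~\ref{thm:main} recovers the conclusions of \cite[Theorem 1.1]{HLMSU}, now in windows of any length and for potentials without an upper bound.

\begin{corollary}\label{cor:zero}
If $V_n\in L^\infty(X_n;\R)$, $V_n\ge-M$ and $\mathfrak m(V_n)\to0$, then the two limits displayed in Theorem~\ref{thm:cloud} hold with $\bar a$ in place of $\mu_j(a)$.
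\end{corollary}

\subsection{Examples of surfaces}

The congruence surfaces of \cite[Section 1.3]{HLMSU} satisfy the assumptions of both theorems. So does any Benjamini--Schramm convergent sequence of covers of a fixed surface with a uniform spectral gap.

Condition \textbf{(ERG)} takes the place of the hypothesis \textbf{(MIX)} of \cite{HLMSU}, which is imposed on one sequence of observables at a time. It holds whenever \textbf{(MIX)} holds for all bounded sequences. It is also necessary for a statement about all observables, even when $V_n=0$. Indeed, functions $\phi_n$ violating it commute asymptotically with continuous functions of the Laplacian, and this contradicts (2) and (3) for small $\delta$. Our results do not cover individual observables satisfying \textbf{(MIX)} on surfaces with bottlenecks.

\subsection{Comparison with graph methods}

Anantharaman and Sabri \cite{AS} derive quantum ergodicity on tree-like graphs from assumed bounds on the limiting Green's function. Bordenave, Letrouit and Sabri \cite{BLS} derive quantum mixing on Schreier graphs from similar assumptions. On trees, absolutely continuous spectrum is obtained from the recursion for the Green's function: see \cite{Klein,ASW} for weak disorder and \cite{Bor,AB} for random trees close to a regular one. Becker and Oltman \cite{BO} recently found absolutely continuous spectrum for independent potentials on a hyperbolic lattice, by a resonance argument.

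We also work with the resolvent, at distance $\eta$ from the real axis, and we let $\eta\to0$ independently of $\eps$. From Aizenman, Sims and Warzel \cite{ASW} we borrow the plan of classifying the stationary objects that can arise as $\eps\to0$. There is no recursion on $\bH$, and two things replace it. The first is a rigidity theorem (Proposition~\ref{prop:rigid}): any limit of the resolvent is a mixture of outgoing and incoming plane waves with constant coefficients. Its proof uses the classical Rellich--Morawetz identity (see \cite{LLOS} for hyperbolic versions) and a form of the Mautner phenomenon. Invariant random limits of eigenfunctions appear earlier in \cite{ABL}. The second is a pair of quadratic identities for the Wronskian across a geodesic. They force the coefficients to be either the free ones or zero. Applied to an operator commuting with the dynamics, they give an approximate zero--one law, from which $P_n$ is extracted.

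\subsection{Further questions}

The splitting in Theorem~\ref{thm:main} resembles Percival's picture of mixed systems \cite{Per,Gal,Gomes}, with the range of $P_n$ as the chaotic part. The example in Proposition~\ref{prop:sharp} uses walls of growing height. We do not know whether one can take $P_n=\Pi_n$ for all \emph{uniformly bounded} potentials satisfying \textbf{(POT$_\eps$)}. Our proof uses compactness and gives no rate, so we also leave open whether $\delta=O(\eps)$.

\subsection{Outline of the paper}

Section~\ref{sec:examples} gives examples. Section~\ref{sec:geom} contains the rigidity theorem. Section~\ref{sec:spectral} deduces a local law for the resolvent, and Section~\ref{sec:algebra} proves the zero--one law. Theorems~\ref{thm:main} and~\ref{thm:cloud} are proved in Sections~\ref{sec:proof} and~\ref{sec:cloud}. Inner products are antilinear in the first variable.

\section{Examples of potentials}\label{sec:examples}

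\subsection{Point clouds in the thermodynamic limit}

Let $V_n\ge-M$ be supported in at most $\theta\Vol(X_n)$ balls of radius $r$. Then $\mathfrak m(V_n)\le C_r\theta$, whatever the positions, shapes and heights of the scatterers. So Theorem~\ref{thm:main} applies for small fixed $\theta$. This includes Poisson clouds of nonnegative bumps at low density. By \textbf{(BSC)}, condition \textbf{(SEP$_\eps$)} also leaves room for a number of scatterers proportional to $\Vol(X_n)$.

\subsection{Fixed weak coupling}

If $U_n\ge-M$ and $\|U_n\|_{L^2}^2\le C\Vol(X_n)$, then $V_n=\lambda U_n$ satisfies \textbf{(POT$_\eps$)} for all small fixed $\lambda>0$. This covers, at weak coupling, the Hartree potentials of macroscopic $L^2$-mass that are left aside in \cite[Section 2.3]{HLMSU}.

\subsection{Cavities}

\begin{proposition}\label{prop:sharp}
There is $c>0$, depending on $I$ and the surfaces, such that for every small $\eps>0$ there are potentials $V_n\ge0$ satisfying {\normalfont\textbf{(POT$_\eps$)}} with the following property. Along any subsequence, adapted projections with $L_n\le\log\Vol(X_n)$ that satisfy \emph{(2)} have $\liminf_n\rank(\Pi_n-P_n)/\cN_n\ge c\eps$.
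\end{proposition}

\begin{proof}
Choose $r$ so that the first Dirichlet eigenvalue $\lambda_*=\frac14+s_*^2$ of a disc of radius $r$ lies in the interior of $I$. By \textbf{(BSC)} there are $N_n\sim c_1\eps\Vol(X_n)$ disjoint embedded discs $B(x_i,r+1)$. Put $V_n=n$ on the annuli $r<d(\cdot,x_i)<r+1$ and $V_n=0$ elsewhere. For small $c_1$ this satisfies \textbf{(POT$_\eps$)}.

The Dirichlet ground state of $H_n$ in $B(x_i,r+1)$ has eigenvalue tending to $\lambda_*$. It tends to zero in $L^2$ on the annulus, and hence in $H^1$ on a smaller annulus, by Caccioppoli's inequality. Cutting it off there gives orthonormal quasimodes with error $o(1)$. Let $R$ be the projection onto their span, and let $a=\sum_i\pm\one_{B(x_i,r+1)}$. Then $\|RaR\|^2_{\HS}=N_n$.

Put $A=\sum_J\mu_J(a)P_n\one_J(H_n)$, where $\mu_J=\mu_j$ for $\lambda_j\in J$. By \textbf{(UND)} and heat kernel domination, the kernel of $\Pi_n$ is uniformly bounded on the diagonal. Averaging over the signs therefore gives a choice with $\|A\|^2_{\HS}\le CL_n$. The range of $R$ lies, up to $o(1)$ in norm, in the spectral window $|s-s_*|<\kappa/2$. So (2) with $\tau=0$ gives $\|R(P_naP_n-A)R\|^2_{\HS}=o(\Vol(X_n))$. Hence
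\[
\sqrt{N_n}\le2\|P_n^\perp R\|_{\HS}+o(\sqrt{N_n})\le2\sqrt{\rank(\Pi_n-P_n)}+o(\sqrt{N_n}).
\]
Since $\cN_n\le C\Vol(X_n)$, the claim follows.
\end{proof}

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Plane waves and the Wronskian}

We use the disc model, with origin $o$ and closure $\cH$. Let $d\zeta$ be the uniform probability measure on $\partial\bH$ and $p_\zeta$ the Poisson kernel. For $E=\frac14+s^2$ with $s>0$, put
\[
e_\zeta^\pm=p_\zeta^{1/2\mp is},\qquad \hat f^\pm(\zeta)=\int_\bH fe^\pm_\zeta,\qquad \Lambda^\pm_\chi f=\int_{\partial\bH}\chi(\zeta)\hat f^\pm(\zeta)\,\overline{e^\pm_\zeta}\,d\zeta .
\]
The operators $\Lambda_1^+$ and $\Lambda_1^-$ coincide. Their common value $\Lambda$ is convolution with the spherical function $\varphi_s$, and
\[
\Im(-\Delta-E-i0)^{-1}=c(E)\Lambda,\qquad c(E)=\tfrac14\tanh(\pi s);
\]
see \cite[Introduction, \S4]{Hel}. For fixed $\zeta$, the pair $(\hat f^+(\zeta),\hat f^-(\zeta))$ takes all values in $\mathbb C^2$ as $f$ varies in $C_c^\infty(\bH)$.

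Fix a geodesic $\ell$ through $o$. Let $\chi_0:\bH\to[0,1]$ be a smooth function of the signed distance to $\ell$, equal to $0$ at signed distance $\le-1$ and to $1$ at signed distance $\ge1$. Define
\[
\cW(u,u')=\int_\bH\nabla\chi_0\cdot(u'\nabla\bar u-\bar u\nabla u').
\]
For $u,u'\in H^2(\bH)$ this equals $\langle u,[-\Delta,\chi_0]u'\rangle$. We call $\chi\in C(\cH;[0,1])$ \emph{remote} if its support is disjoint from the closure of $\supp\chi_0$ in $\cH$.

\begin{lemma}\label{lem:waves}
\emph{(a)} There is $f\in C_c^\infty(\bH)$ with $\langle f,(\Lambda^-_{\chi_0}-\Lambda^+_{\chi_0})f\rangle\ne0$.

\emph{(b)} Let $\alpha^\pm\ge0$. Let $u,u'$ range over the functions $(\alpha^+\Lambda^+_\chi+\alpha^-\Lambda_\chi^-)f$, with $\chi$ remote and $f\in C_c^\infty$. If $\cW(u,\overline{u'})$ always vanishes, then $\alpha^+\alpha^-=0$. If $\cW(u,u)$ always vanishes, then $\alpha^+=\alpha^-=0$.
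\end{lemma}

\begin{proof}
(a) The kernels of $\Lambda^\pm_{\chi_0}$ are complex conjugates, and they are not real. Indeed, at $(o,o)$ the derivative in one variable, normal to $\ell$, has imaginary part $\pm s\int_{-\pi/2}^{\pi/2}\cos\theta\,\frac{d\theta}{2\pi}$.

(b) Let $\zeta$ lie in the open arc where $\chi_0=0$. On $\supp\nabla\chi_0$ we have $|e^\pm_\zeta|+|\nabla e_\zeta^\pm|\le Ce^{-d(o,\cdot)/2}$, locally uniformly in $\zeta$. So we may concentrate $\chi$ at $\zeta$, and the hypotheses pass to the functions $\alpha^+b\,e_\zeta^-+\alpha^-b'e_\zeta^+$ with arbitrary $b,b'\in\mathbb C$. It remains to show that $\cW(e^\pm_\zeta,e_\zeta^\pm)=\pm2is\int\nabla\chi_0\cdot\nabla p_\zeta$ is nonzero. Use the upper half-plane with $\zeta=\infty$ and with $\ell$ ending at $\pm1$. Then $p_\zeta$ is a multiple of the height $y$. The level curves of the distance to $\ell$ are arcs joining $-1$ to $1$, and the flux of $\nabla y$ through each of them is $2$. The coarea formula finishes the proof.
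\end{proof}

\subsection{Fields}

Let $X=\Gamma\backslash\bH$ be compact. From now on $\|\cdot\|_p$ denotes the $L^p$-norm for the \emph{normalised} volume of $X$, and $\|\cdot\|$ denotes the norm of $L^2(\bH)$ or an operator norm. A \emph{field} on $X$ is a measurable map $\Psi:\bH\to L^2(\bH)$ with $\Psi(\gamma y)=\Psi(y)\circ\gamma^{-1}$ for $\gamma\in\Gamma$. We write
\[
|\Psi|(y)=\|\Psi(y)\|,\qquad\|\Psi\|_p=\big\||\Psi|\big\|_p,\qquad\Psi f=\int_\bH f(y)\Psi(y)\,dy,\qquad\Psi^*h(y)=\langle\Psi(y),h\rangle .
\]
The $\Gamma$-periodic operators on $L^2(\bH)$ carry the trace per unit volume, $\tr T=\fint_XT(y,y)\,dy$. If $\tr(T^*T)<\infty$, we identify $T$ with the field $y\mapsto T(\cdot,y)$. Then $\|T\|_2^2=\tr(T^*T)$.

We always view periodic objects from a random frame. That is, we move them by an isometry drawn from the Haar probability measure on $\Gamma\backslash\mathrm{PSL}(2,\R)$, while $o$, $\ell$ and all test functions stay fixed. The resulting random objects have isometry-invariant laws, and $\E$ denotes expectation.

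Let $B_j$, $j\in\mathbb Z$, be the ball of radius $3$ around the point of $\ell$ at signed distance $j$ from $o$. The next lemma is in the spirit of Herz's majorisation principle.

\begin{lemma}\label{lem:decay}
Let $U$ be a half-plane, or the $1$-neighbourhood of one, at distance $d$ from $y$. Then
\begin{equation}\label{eq:sector}
\E\|\one_U\Psi(y)\|^p\le Ce^{-pd/2}\|\Psi\|_p^p,\qquad p=1,2.
\end{equation}
If $\|\Psi^1\|_1,\|\Psi^2\|_1\le C$, $|\chi|\le1$ and $f\in C_c(\bH)$, then $u=\Psi^{1*}\chi\Psi^2f$ satisfies
\begin{equation}\label{eq:decay}
\E\Big(\int_{B_j}|u|\Big)^{1/2}\le C_fe^{-|j|/8}.
\end{equation}
\end{lemma}

\begin{proof}
Seen from $y$, the set $U$ lies in a sector of angle $Ce^{-d}$. Averaging over the rotations about $y$ gives \eqref{eq:sector} for $p=2$, and Jensen's inequality gives it for $p=1$. Now let $U$ be the half-plane of points closer to $o$ than to the centre of $B_j$. Then
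\[
|u(y)|\le\|\one_U\Psi^1(y)\|\,\|\Psi^2f\|+\|\Psi^1(y)\|\,\|\one_{U^c}\Psi^2f\|.
\]
In each product, one factor has bounded mean and the other has mean $O(e^{-|j|/4})$. The Cauchy--Schwarz inequality gives \eqref{eq:decay}.
\end{proof}

\subsection{Rigidity}

Let $n_m\to\infty$, and let $\Psi_m$ be a field on $X_{n_m}$. We call the sequence \emph{tame at energy $E>\frac14$} if
\begin{enumerate}[\qquad]
\item[(T1)] $|\Psi_m|\le F_m+F_m'$, where $\sup_m\|F_m\|_2<\infty$ and $\|F_m'\|_1\to0$;
\item[(T2)] $\|\Psi_m(\Delta+E)f\|\to0$ in probability for each $f\in C_c^\infty(\bH)$.
\end{enumerate}

\begin{proposition}\label{prop:rigid}
Let $\Psi^1_m$ and $\Psi_m^2$ be tame at energies $E_1$ and $E_2$. Along a subsequence there are deterministic constants $\alpha^\pm$, which vanish if $E_1\ne E_2$, such that
\[
\langle\Psi^1_mf,\chi\Psi_m^2f'\rangle\longrightarrow\langle f,(\alpha^+\Lambda_\chi^++\alpha^-\Lambda_\chi^-)f'\rangle\quad\text{in probability}
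\]
for all $f,f'\in C_c(\bH)$ and all $\chi\in C(\cH)\cup\{\chi_0\}$.
\end{proposition}

When $\Psi_m^1=\Psi_m^2$, the constants are nonnegative and we call $(\alpha^+,\alpha^-)$ the \emph{type} of the sequence. We pass to such subsequences without further comment.

\begin{proof}
\emph{Step 1: the limit.} Consider the variables $\langle\Psi_m^if,\chi\Psi_m^jf'\rangle$, with $f,f'$ and continuous $\chi$ in countable dense sets, together with the variables $\int_{B(o,R)}|\Psi_m^i|$ for integers $R$. They are tight, so we may pass to a joint limit in law. The second family bounds the first. Hence the limit extends to all $f,f',\chi$, and its law is isometry-invariant. By (T2) and elliptic regularity it is given by smooth kernels. By positivity these have the form
\[
\langle\Psi^i(x),\chi\Psi^j(y)\rangle,\qquad(\Delta+E_i)\Psi^i=0,
\]
where $\Psi^i$ takes values in a random separable Hilbert space carrying a spectral measure on $\cH$. By (T1) and Fatou's lemma, $\E\|\Psi^if\|^2<\infty$. The value of a solution at a point, and the value of any derivative, is of the form $\Psi^if$. So these have finite second moments too.

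The spectral measure does not charge $\bH$. Indeed, for a ball $B$ the mass transport principle \cite{BS} gives
\[
\E\int_\bH\|\one_B\Psi^i(x)\|^2\,dx=\Vol(B)\,\E\|\one_\bH\Psi^i(o)\|^2<\infty .
\]
Since $\Delta$ has no eigenfunctions in $L^2(\bH)$, we get $\one_B\Psi^i=0$. We may therefore disintegrate $\Psi^i=\int^\oplus\Psi^i_\zeta\,d\beta(\zeta)$ over $\partial\bH$, where almost every $\Psi^i_\zeta$ solves the Helmholtz equation.

\emph{Step 2: each $\Psi^i_\zeta$ is a combination of plane waves.} Let $Z=-\nabla\log p_\zeta$, and let $Y$ be a unit vector field orthogonal to $Z$. Then $|Z|=1$, $\dv Z=1$, and the Hessian of $-\log p_\zeta$ is $Y\otimes Y$. For a Hilbert space valued solution of $(\Delta+E)u=0$, a direct computation gives
\[
\dv\Big(\Re\langle(2Z+1)u,\nabla u\rangle-\big(\|\nabla u\|^2-E\|u\|^2\big)Z\Big)=2\|Yu\|^2 .
\]
Take $u=\Psi^i_\zeta$ and integrate over $\zeta$. The vector field so obtained depends equivariantly on the kernels of Step 1, and it has finite mean. Its mean is an isometry-invariant vector field on $\bH$, so it is zero. Hence, almost surely, $Y\Psi^i_\zeta=0$ for $\beta$-almost every $\zeta$. Thus $\Psi^i_\zeta$ is constant on the horocycles at $\zeta$, which means
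\[
\Psi_\zeta^i=\sum_\pm b^{i,\pm}_\zeta e^\pm_\zeta,\qquad b_\zeta^{i,\pm}e_\zeta^\pm=\frac12\Big(1\pm\frac{Z+1/2}{\sqrt{-1}\,s_i}\Big)\Psi^i_\zeta .
\]
Here $b_\zeta^{i,\pm}$ are constant vectors and $e^\pm_\zeta$ is taken at the energy $E_i=\frac14+s_i^2$.

\emph{Step 3: the coefficients.} Fix indices $i,j$ and signs $\sigma,\sigma'$. Put $d\omega=\langle b_\zeta^{i,\sigma},b_\zeta^{j,\sigma'}\rangle\,d\beta$ and $t=\sigma s_i-\sigma's_j$. By the last formula,
\[
h(x)=\int p_\zeta(x)^{1+\sqrt{-1}\,t}\,d\omega(\zeta)
\]
is a stationary random function with finite mean. The map $\omega\mapsto h$ is injective \cite[Introduction, \S4]{Hel}, since the exponent is not a nonpositive integer.

If $t=0$, then $h$ is harmonic, so $h(o)$ is the average of $h$ over any ball around $o$. By stationarity, equality holds in Jensen's inequality for the strictly convex function $\sqrt{1+|h|^2}$. So $h$ is constant, and $\omega$ is a random multiple of $d\zeta$.

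If $t\ne0$, the Cauchy--Schwarz inequality bounds $|h|$ and $|\nabla h|$ in terms of two of the constants just found. Dividing by one plus their sum, we may assume that $h$ and $\nabla h$ are bounded. Since $\Delta h=(\sqrt{-1}\,t-t^2)h$, stationarity gives
\[
0=\E\dv(\bar h\nabla h)=\E|\nabla h|^2+(\sqrt{-1}\,t-t^2)\,\E|h|^2 .
\]
Taking imaginary parts shows that $h=0$, so $\omega=0$.

Now $t=0$ holds exactly when $\sigma=\sigma'$ and $E_i=E_j$. So the limit has the stated form, with random $\alpha^\pm$.

\emph{Step 4: the coefficients are deterministic.} Regard $\langle\Psi_m^1f,\chi\Psi^2_mf'\rangle$ as a function of the frame, and compose it with a bounded Lipschitz function. The limit is unchanged when $f,f',\chi$ are moved by one isometry. Hence this bounded function differs from each of its right translates by $o(1)$ in $L^2$. Smooth it with a compactly supported, rotation-invariant probability density on $\mathrm{PSL}(2,\R)$. This changes it by $o(1)$ and produces a bounded function on $X_{n_m}$ whose gradient tends to zero in $\|\cdot\|_2$. By \textbf{(ERG)} it is asymptotically constant. So the limit is deterministic, and the convergence holds in probability.

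Finally, the limit measures on $\cH$ do not charge the two points where $\chi_0$ is discontinuous. So the convergence extends to $\chi=\chi_0$.
\end{proof}

\section{Spectral theory of Schr\"odinger operators}\label{sec:spectral}

\subsection{The resolvent}

We write $H=-\Delta+V$ for the periodic operator on $L^2(\bH)$ obtained by lifting a bounded potential $V\ge-M$. Fix a bounded open interval $I'\supset I$ with closure in $(\frac14,\infty)$. For $z=E+i\eta$ with $E\in I'$ and $0<\eta\le1$, put
\[
R_z=(H-z)^{-1},\qquad\Phi_z^+=\eta^{1/2}R_z,\qquad\Phi_z^-=\eta^{1/2}R_{\bar z},\qquad D_z=\Im R_z=(\Phi_z^\pm)^*\Phi_z^\pm .
\]
The fields $\Phi^\pm_z$ are complex conjugates, and $|\Phi^\pm_z|^2(y)=D_z(y,y)$. The heat kernel of $H$ is at most $e^{Mt}$ times the free one. Together with the spectral theorem this gives, for $L\ge1$,
\begin{equation}\label{eq:basic}
\tr\one_{(-\infty,L]}(H)\le CL,\qquad D_z(y,y)\le C/\eta,\qquad\|\Phi^\pm_z(H-E)\|\le2\eta^{1/2}.
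\end{equation}

\begin{lemma}\label{lem:identities}
For $h,h'\in L^2(\bH)$,
\begin{equation}\label{eq:W1}
\cW(D_zh,D_zh')=\tfrac i2\big(\langle\Phi_z^-h,\chi_0\Phi_z^-h'\rangle-\langle\Phi_z^+h,\chi_0\Phi_z^+h'\rangle\big).
\end{equation}
If $\chi_0h=\chi_0h'=0$, then also
\begin{equation}\label{eq:W2}
\cW(R_{\bar z}h,R_zh')=0 .
\end{equation}
\end{lemma}

\begin{proof}
For nonreal $z,z'$ we have
\[
R_z[H,\chi_0]R_{z'}=\chi_0R_{z'}-R_z\chi_0+(z-z')R_z\chi_0R_{z'} .
\]
Taking $z'=z$ gives \eqref{eq:W2}. Expanding $(R_z-R_{\bar z})[H,\chi_0](R_z-R_{\bar z})$ gives \eqref{eq:W1}.
\end{proof}

The next lemma lets us pass to the limit in these identities. We drop the index $m$ from $H$ and the fields when no confusion can arise.

\begin{lemma}\label{lem:wlimit}
Let $V_m\ge-M$ and $E_m\in I'$. Let $u_m\in H^2(\bH)$ be random functions such that
\begin{enumerate}[\qquad]
\item[\emph{(i)}] $\langle f,u_m\rangle\to\langle f,u\rangle$ in probability for all $f\in C_c^\infty$, with $u$ deterministic;
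\item[\emph{(ii)}] $\|(H-E_m)u_m\|\to0$ in probability;
\item[\emph{(iii)}] $\E(\int_{B_j}|u_m|)^{1/2}\le Ce^{-|j|/10}$ for all $j$.
\end{enumerate}
If $u_m'$ and $u'$ satisfy the same conditions, then $\cW(u_m,u_m')\to\cW(u,u')$ in probability.
\end{lemma}

\begin{proof}
Otherwise, by Markov's inequality, we can pass to a subsequence and choose one frame for each $m$ so that the conclusion fails, (i) and (ii) hold deterministically, and $\int_{B_j}(|u_m|+|u_m'|)\le Ce^{-|j|/10}$. Let $B_j'$ be the ball of radius $2$ concentric with $B_j$. These balls cover $\supp\nabla\chi_0$. Since $V_m\ge-M$, Kato's inequality, the local maximum principle and Caccioppoli's inequality give
\[
\|u_m\|_{H^1(B_j')}\le C\|u_m\|_{L^1(B_j)}+C\|(H-E_m)u_m\|_{L^2(B_j)}.
\]
So the balls with large $|j|$ contribute little to $\cW(u_m,u_m')$, uniformly for large $m$. On each of the other balls, $u_m$ and $u_m'$ converge weakly in $H^1$ and strongly in $L^2$. Hence $\cW(u_m,u_m')\to\cW(u,u')$, a contradiction.
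\end{proof}

Suppose that $u_m=(\Phi^\pm_{z_m})^*\chi\Psi_mf$, where $|\chi|\le1$, $\eta_m\to0$, and both fields are tame. Then (ii) follows from \eqref{eq:basic}, and (iii) from \eqref{eq:decay}. We will use this without further mention.

We also need to recover diagonal values from test functions. Let $\Psi=\Phi_z^\pm B$, where $B$ is the identity or a periodic contraction with $B=B\one_{I'}(H)$, and suppose that $\|\Psi\|_2\le C$. Let $k_r\ge0$ be a smooth radial bump of radius $r\le1$ and integral $1$, centred at $o$. Then
\begin{equation}\label{eq:diag}
\E\|\Psi(o)-\Psi k_r\|^2\le Cr .
\end{equation}
Indeed, $\|\Psi\one_{(L,\infty)}(H)\|_2^2\le C/L$ for large $L$, by \eqref{eq:basic}. The remaining part of $\Psi$ has a gradient of squared norm at most $C(L+M)$, because $-\Delta\le H+M$. Now take $L\asymp1/r$. Consequently, for tame fields of this form, Proposition~\ref{prop:rigid} gives $\langle\Psi_m^1(o),\Psi_m^2(o)\rangle\to\alpha^++\alpha^-$ in probability.

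\subsection{A local law}

Consider potentials $V_m\ge-M$ on $X_{n_m}$, with $n_m\to\infty$ and $\mathfrak m(V_m)\to0$. Then $\|V_m\|_{L^2(B(o,R))}\to0$ in probability for each $R$. Since $C_c^\infty$ is a core for $\Delta$, the resolvents converge strongly in probability to the free one, uniformly for $z$ in compact subsets of the upper half-plane. By \eqref{eq:diag}, $\tr D_z$ then converges to its free value for such $z$.

To approach the real axis, call a sequence $z_m=E_m+i\eta_m$ \emph{admissible} if $E_m\to E\in I$, $\eta_m\to0$ and
\[
\sup_m\sup_{\eta_m\le t\le1}\tr D_{E_m+it}<\infty .
\]
No relation between $\eta_m$ and $\mathfrak m(V_m)$ is required.

\begin{proposition}\label{prop:local}
If $z_m$ is admissible, then $\Phi^+_{z_m}$ and $\Phi^-_{z_m}$ are tame at energy $E$, of types $(c(E),0)$ and $(0,c(E))$. In particular, $D_{z_m}(o,o)\to c(E)$ in probability.
\end{proposition}

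\begin{proof}
Condition (T1) is clear. Condition (T2) follows from \eqref{eq:basic} and
\[
\|\Phi^\pm V_mf\|\le\|V_mf\|\Big(\int_{\supp f}|\Phi^\pm|^2\Big)^{1/2}.
\]
Let $(\alpha^+,\alpha^-)$ be the type of $\Phi^+$. By conjugation, $\Phi^-$ has type $(\alpha^-,\alpha^+)$. Passing to the limit in \eqref{eq:W1} with $h=h'=f$ gives
\begin{equation}\label{eq:quad}
(\alpha^++\alpha^-)^2\,\cW(\Lambda f,\Lambda f)=\tfrac i2(\alpha^+-\alpha^-)\langle f,(\Lambda^-_{\chi_0}-\Lambda^+_{\chi_0})f\rangle .
\end{equation}

When $V_m=0$, the type is $(c(E),0)$. This is because the free Green's function $G$ behaves like $e^{(-1/2+is)d}$, so that $G(v,y)/G(v,o)\to e^+_\zeta(y)$ as $v\to\zeta$. In this case \eqref{eq:quad} reads
\begin{equation}\label{eq:free}
c(E)\,\cW(\Lambda f,\Lambda f)=\tfrac i2\langle f,(\Lambda^-_{\chi_0}-\Lambda^+_{\chi_0})f\rangle .
\end{equation}
By Lemma~\ref{lem:waves}(a), the general case of \eqref{eq:quad} becomes $(\alpha^++\alpha^-)^2=c(E)(\alpha^+-\alpha^-)$.

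Next let $\chi,\chi'$ be remote, and put $u_m=(\Phi^+)^*\chi\Phi^+f$ and $u_m'=(\Phi^+)^*\chi'\Phi^+f'$. By \eqref{eq:W2}, $\cW(u_m,\overline{u_m'})=0$. Passing to the limit and using Lemma~\ref{lem:waves}(b), we get $\alpha^+\alpha^-=0$. So the type is either $(c(E),0)$ or $(0,0)$.

We exclude the second case by continuity in $\eta$. Fix a small $r$, so that the free value $Y_0(z)$ of $\langle k_r,D_zk_r\rangle$ is continuous and positive for $\Re z\in\overline{I'}$ and $0\le\Im z\le1$. Put
\[
g_m(t)=\E\min\{1,\langle k_r,D_{E_m+it}k_r\rangle/Y_0(E_m+it)\}.
\]
This is continuous in $t>0$. Let $t_m\in[\eta_m,1]$. If $t_m$ has a positive limit, then $g_m(t_m)\to1$ by strong resolvent convergence. If $t_m\to0$, then $E_m+it_m$ is admissible, and the only possible limit points of $g_m(t_m)$ are $0$ and $1$. So $g_m(t_m)=\frac12$ is impossible for infinitely many $m$. Since $g_m(1)\to1$, we cannot have $g_m(\eta_m)\to0$ along a subsequence. This excludes the type $(0,0)$.
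\end{proof}

\subsection{The good energies}\label{ssec:good}

Both theorems will be proved by contradiction, in the following setting. For each $m$ we are given potentials $V^m_n\ge-M$ and a nonprincipal ultrafilter $\cU_m$ on the indices $n$, such that
\[
\lim_{\cU_m}\mathfrak m(V_n^m)\longrightarrow0\qquad(m\to\infty).
\]
It suffices to show that, for large $m$, the conclusions hold along $\cU_m$.

Let $\nu_m$ be the limit along $\cU_m$ of the measures $\tr\one_{\bullet}(H)$, and let $\varrho_m$ be the density of its absolutely continuous part. By the convergence of $\tr D_z$ noted above, $\nu_m$ converges vaguely, as $m\to\infty$, to the measure with density $c(E)/\pi$ on $(\frac14,\infty)$. Put
\[
K_m(E)=\sup_{0<\eta\le1}\int\frac{\eta\,d\nu_m(\lambda)}{(\lambda-E)^2+\eta^2},\qquad\omega_m(E)=\limsup_{\eta\to0}\lim_{\cU_m}\E|D_{E+i\eta}(o,o)-c(E)| .
\]
Suppose that $E_m\in I$ converges, that $K_m(E_m)$ is bounded, and that $\eta_m\to0$. Then $E_m+i\eta_m$ is admissible, provided each $n_m$ is taken from a suitable set of $\cU_m$. Whenever we form a sequence indexed by $m$ below, we choose first $E_m$, then $\eta_m$, and then $n_m$.

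\begin{lemma}\label{lem:good}
For each $\delta>0$ there are $K<\infty$ and Borel sets $\Sigma_m\subset I$ such that $K_m\le K$ on $\Sigma_m$, $\sup_{\Sigma_m}\omega_m\to0$, and $\nu_m(I\setminus\Sigma_m)\le\delta$ for large $m$.
\end{lemma}

\begin{proof}
Let $\Sigma_m^K=\{E\in I:K_m(E)\le K\}$. By the maximal inequality, $|I\setminus\Sigma_m^K|\le C/K$. By Proposition~\ref{prop:local},
\[
\beta_{m,K}=\sup_{E\in\Sigma_m^K}\limsup_{\eta\to0}\lim_{\cU_m}\E\big(c(E)-D_{E+i\eta}(o,o)\big)_+\longrightarrow0\qquad(m\to\infty).
\]
Almost everywhere on $\Sigma_m^K$ we then have
\[
\pi\varrho_m\ge c-\beta_{m,K},\qquad\omega_m\le2\beta_{m,K}+\pi\varrho_m-c .
\]
Now $K$ is arbitrary and $\pi\nu_m(I)\to\int_Ic$. So the first inequality shows that $\pi\varrho_m\to c$ in $L^1(I)$, and that the singular mass of $\nu_m$ in $I$ tends to zero. The second then shows that $\omega_m\to0$ in measure. Take $K$ large and $\Sigma_m=\Sigma_m^K\cap\{\omega_m\le\theta_m\}$, with $\theta_m\to0$ slowly.
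\end{proof}

On $\Sigma_m$ the measure $\nu_m$ is absolutely continuous, and $\pi\varrho_m\to c$ essentially uniformly.

\section{Operators commuting with the dynamics}\label{sec:algebra}

\subsection{The limiting algebra}

Fix $m$ for the moment, and write $\cU=\cU_m$ and $\nu=\nu_m$. On $X_n$ put $\tr=\Tr/\Vol(X_n)$. A \emph{word} is a sequence
\[
f_0(H_n)\,a_n^1\,f_1(H_n)\cdots a_n^r\,f_r(H_n),\qquad r\ge0,
\]
with $f_i\in C_c(I')$ and uniformly bounded functions $a^i_n$. The same expression, with $H$ in place of $H_n$, defines a sequence of periodic operators on $\bH$. Let $\cA$ be the $C^*$-algebra generated by these pairs of sequences, with the supremum norm.

\begin{lemma}\label{lem:words}
Every element of $\cA$ is a limit, in operator norm and uniformly in $n$, of sequences whose propagation is finite and independent of $n$. The traces of its two versions differ by $o(1)$ as $n\to\infty$.
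\end{lemma}

\begin{proof}
It suffices to treat words, since the traces are norm-continuous on operators supported in the window $I'$. Approximate each $f_i(\lambda)$ by $g(\sqrt{\lambda+M})$, where $g$ is an even Schwartz function with compactly supported Fourier transform. We can do this in the norm $\sup_{\lambda\ge-M}(\lambda+M+1)^2|\cdot|$. By \textbf{(UND)} and heat kernel domination, this norm controls both the operator norm and the normalised trace norm. By finite speed of propagation \cite{CGT}, the approximating words have finite propagation. The diagonal kernels of their two versions are uniformly bounded, and they agree at points of large injectivity radius. Now apply \textbf{(BSC)}.
\end{proof}

Thus $\lim_\cU\tr$ is a finite trace on $\cA$, which we again call $\tr$. Let $\cL$ be the von Neumann algebra generated by $\cA$ in the corresponding GNS representation. It embeds in the tracial ultraproduct of the operators supported in the window $I'$, either on $X_n$ or on $\bH$. So each $T\in\cL$ is represented, in either setting, by operators $T_n$ supported in $I'$. Contractions can be represented by contractions and projections by projections.

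The algebra $\cL$ contains a self-adjoint element $\sH$, with distribution $\nu|_{I'}$, such that $f(H_n)$ represents $f(\sH)$ for $f\in C_c(I')$. Put $\sS=\sqrt{\sH-1/4}$. Let $\cZ$ be the algebra of bounded Borel functions of $\sH$, and let $\cC$ be its commutant in $\cL$. We write the trace-preserving conditional expectation of $T$ onto $\cZ$ as a function $[T](E)$. By Fatou's theorem,
\begin{equation}\label{eq:fatou}
\lim_{\eta\to0}\lim_\cU\tr(T_nD_{E+i\eta})=\pi\varrho_m(E)\,[T](E)\qquad\text{for almost every }E\in I .
\end{equation}
Fix $f_I\in C_c(I';[0,1])$ equal to $1$ on $I$. A sequence of observables $|a_n|\le1$ defines the element $a=(f_I(H_n)a_nf_I(H_n))$ of $\cL$, and we put $\bar a=\lim_\cU\bar a_n$.

\begin{remark}\label{rem:adapted}
Let $P\in\cC$ be a projection with $P\le\one_I(\sH)$ and $P\one_{\{E\}}(\sH)=0$ for all $E$. Then $P$ has adapted representatives in either setting, with $L_n\to\infty$ along $\cU$ as slowly as we wish. Indeed, for a fixed partition of $I$, any representative is within $o(1)$ of its block-diagonal part in $\|\cdot\|_2$. Let the partition refine slowly, and take the spectral projection of the block-diagonal part for $[\frac12,1]$.
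\end{remark}

\begin{lemma}\label{lem:locality}
Let $W\in\cA$, $\chi\in C(\cH)$ and $f\in C_c(\bH)$. If $K_m(E)<\infty$, then
\[
\lim_{\eta\to0}\lim_\cU\E\big\|[W_n,\chi]\Phi^\pm_{E+i\eta}f\big\|=0 .
\]
\end{lemma}

\begin{proof}
Since $\lim_\cU\E\|\Phi^\pm f\|$ is bounded in $\eta$, we may assume that $W_n$ has finite propagation. The oscillation of $\chi$ on balls of a fixed radius tends to zero at infinity. Hence $\|[W_n,\chi]\one_{\bH\setminus B}\|$ is as small as we like, uniformly in $n$, if $B\supset\supp f$ is a large ball. Put $g(\lambda)=|\lambda-z|^{-1}\one_{|\lambda-E|\le1}$. Then
\[
\|\one_BR_zf\|\le\|f\|\big(1+\Tr(\one_Bg(H)\one_B)\big).
\]
We have $\nu([E-t,E+t])\le2K_m(E)t$ for $t\le1$. So the limit along $\cU$ of the mean of the right-hand side is $O(\log(2/\eta))$. Multiplying by $\eta^{1/2}$ completes the proof.
\end{proof}

\subsection{A zero--one law}

As in \cite{Zel}, mixing is a statement about eigenoperators. We say that $B\in\cL$ has \emph{frequency} $\tau$ if $\sS B=B(\sS+\tau)$. The elements of frequency $0$ are those of $\cC$. If $\tau\ne0$, then $[B]=0$, because the trace is invariant under conjugation by $e^{it\sS}$. For $E=\frac14+s^2$ and $s+\tau>0$, put $E^\tau=\frac14+(s+\tau)^2$.

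\begin{proposition}\label{prop:key}
Let $\delta>0$, and let $\Sigma_m\subset I$ be Borel sets on which $K_m\le K$ and $\omega_m\to0$ uniformly. The following hold for all large $m$.
\begin{enumerate}[\qquad]
\item[\emph{(a)}] If $B\in\cL$ is a contraction of frequency $\tau$, then
\[
[B^*B](E)-|[B](E)|^2\le\delta\qquad\text{for almost every }E\in\Sigma_m\text{ with }E^\tau\in\Sigma_m .
\]
\item[\emph{(b)}] For all observables $|a_n|\le1$, we have $|[a]-\bar a|\le\delta$ almost everywhere on $\Sigma_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (b) follows from \eqref{eq:fatou}, since $|\tr(a_nD_z)-c(E)\bar a_n|\le\E|D_z(o,o)-c(E)|$.

Suppose that (a) fails for infinitely many $m$, for some $B$ and $\tau$ depending on $m$, on a set of positive measure.

\emph{Choice of the parameters.} By Kaplansky's density theorem there is a contraction $W\in\cA$ such that $[(B-W)(B-W)^*](E^\tau)\le1/m$ on a part of this set of positive measure. Choose $E_m$ in this part so that \eqref{eq:fatou} holds at $E_m$ for $B^*B$ and $B^*$, and at $E_m'=E_m^\tau$ for $(B-W)(B-W)^*$. Write $E_m=\frac14+s^2$, $E_m'=\frac14+s'^2$ and
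\[
z=E_m+i\eta,\qquad z'=E_m'+i\eta s'/s .
\]
We choose $\eta=\eta_m$ and then $n_m$ so that each of the finitely many limits used at stage $m$ is attained within $1/m$. This includes Lemma~\ref{lem:locality} for $W^*$ at $E_m'$, for the first $m$ members of a countable dense family of pairs $(\chi,f)$. We may assume that $E_m\to E$ and $E_m'\to E'$. Both $z$ and $z'$ are admissible. We write $B$ and $W$ also for their representatives on $\bH$, and we put
\[
\Psi^\pm=\Phi_z^\pm B^* .
\]

\emph{The types of $\Psi^\pm$.} In $\cL$ we have $(\sH-z)^{-1}B^*=B^*((\sS-\tau)^2-s^2-i\eta)^{-1}$. With $t=\sS-s'$,
\[
\frac1{t(t+2s)-i\eta}-\frac{s'/s}{t(t+2s')-i\eta s'/s}=\frac{(1-s'/s)\,t^2}{(t(t+2s)-i\eta)(t(t+2s')-i\eta s'/s)} .
\]
This is bounded on the range of $B$, where $t+2s$ and $t+2s'$ are bounded away from zero. Hence
\begin{equation}\label{eq:intertwine}
\big\|\Psi^\pm-(s'/s)^{1/2}B^*\Phi^\pm_{z'}\big\|_2\longrightarrow0 .
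\end{equation}
So $\Psi^\pm$ is tame at energy $E'$. By the choice of $W$, we may replace $B^*$ by $W^*$ in the second term of \eqref{eq:intertwine}. Lemma~\ref{lem:locality} then gives
\[
\|\chi\Psi^\pm f\|\le C\|\chi\Phi_{z'}^\pm f\|+o(1)\quad\text{in probability.}
\]
Let $(\gamma,\gamma')$ be the type of $\Psi^+$. By Proposition~\ref{prop:local}, $\gamma'\int\chi^2|\hat f^-|^2\le C\int\chi^2|\hat f^+|^2$ for all real $\chi$ and all $f$. Concentrating $\chi$ at a point $\zeta$ with $\hat f^+(\zeta)=0\ne\hat f^-(\zeta)$ shows that $\gamma'=0$. The same argument applies to $\Psi^-$. Since $(\Psi^\pm)^*\Psi^\pm=BD_zB^*$, the types of $\Psi^+$ and $\Psi^-$ are $(\gamma,0)$ and $(0,\gamma)$, with the same $\gamma$.

\emph{The Wronskian.} By Proposition~\ref{prop:rigid}, $D_zB^*f=(\Phi_z^+)^*\Psi^+f$ converges to $b\Lambda f$ for a constant $b$, and $b=0$ if $E\ne E'$. Pass to the limit in \eqref{eq:W1} with $h=h'=B^*f$. This gives
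\[
|b|^2\,\cW(\Lambda f,\Lambda f)=\tfrac i2\gamma\,\langle f,(\Lambda^-_{\chi_0}-\Lambda^+_{\chi_0})f\rangle ,
\]
where the left side is taken at energy $E$ and the right side at $E'$. By \eqref{eq:free} and Lemma~\ref{lem:waves}(a), we get $|b|^2=c(E)\gamma$. If $E\ne E'$, both sides of this equality are zero.

\emph{Conclusion.} By \eqref{eq:diag}, $\|\Psi^+(o)\|^2\to\gamma$ and $\langle\Phi^+_z(o),\Psi^+(o)\rangle\to b$ in probability. These variables are uniformly integrable, by \eqref{eq:intertwine} and because $\omega_m(E_m)$ and $\omega_m(E_m')$ tend to zero. Taking expectations and using \eqref{eq:fatou}, we find
\[
\gamma=c(E)\lim_m[B^*B](E_m),\qquad b=c(E)\lim_m\overline{[B](E_m)} .
\]
So $[B^*B](E_m)-|[B](E_m)|^2\to0$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta<\frac1{10}$. It suffices to prove the theorem with $C\delta$ in place of $\delta$. If no $\eps$ works, then for each $m$ there are potentials satisfying \textbf{(POT$_{1/m}$)} and a subsequence for which the conclusion fails. Let $\cU_m$ be a nonprincipal ultrafilter on that subsequence. We are then in the setting of Section~\ref{ssec:good}. Take $\Sigma=\Sigma_m$ from Lemma~\ref{lem:good}, and fix $m$ so large that Proposition~\ref{prop:key} holds. For a Borel set $A$ we write $\one_A$ for $\one_A(\sH)$.

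\emph{Step 1: the projection $P$.} If $q\in\cC$ is a projection, Proposition~\ref{prop:key}(a) gives $[q](1-[q])\le\delta$. So
\begin{equation}\label{eq:01}
[q]\in[0,2\delta]\cup[1-2\delta,1]\qquad\text{almost everywhere on }\Sigma .
\end{equation}
By Zorn's lemma there is a maximal projection $Q\le\one_\Sigma$ in $\cC$ with $[Q]\le\frac12$. Then $[Q]\le2\delta$. Put $P=\one_\Sigma-Q$.

Let $q\le P$ be a projection in $\cC$, and let $A=\{E\in\Sigma:[q](E)\le2\delta\}$. Since $[Q+q\one_A]\le4\delta\le\frac12$, maximality gives $q\one_A=0$. On $\Sigma\setminus A$ we have $[P-q]\le2\delta$, so in the same way $(P-q)\one_{\Sigma\setminus A}=0$. Hence $q=P\one_{\Sigma\setminus A}$, and therefore
\begin{equation}\label{eq:minimal}
P\cC P=\cZ P .
\end{equation}

\emph{Step 2: there are no other eigenoperators.} Let $B=PBP$ be nonzero and of frequency $\tau\ne0$. The partial isometry $v$ in its polar decomposition also has frequency $\tau$. By \eqref{eq:minimal}, $v^*v=P\one_A$ for a set $A\subset\Sigma$ of positive measure. Since $vv^*\le\one_\Sigma$, we have $E^\tau\in\Sigma$ for almost every $E\in A$. On $A$ we then have $[v^*v]\ge1-2\delta$ and $[v]=0$. This contradicts Proposition~\ref{prop:key}(a).

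Similarly, let $B=(1-P)BP$ be a nonzero element of $\cC$. Then $v^*v=P\one_A$ and $vv^*\le Q$. But $[v^*v]=[vv^*]$, since $\cZ$ is central in $\cC$. This is impossible, as $[P]>[Q]$ on $\Sigma$. So $P$ is central in $\cC$.

\emph{Step 3: the spectral measures.} For $T\in\cL$, let $\sigma_T$ be the spectral measure of $T\in L^2(\cL,\tr)$ for the unitary group $T\mapsto e^{it\sS}Te^{-it\sS}$. By the mean ergodic theorem, $\sigma_T(\{\tau\})$ is the squared norm of a limit of time averages of $T$. That limit is an element of $\cL$ of frequency $\tau$.

Let $|a_n|\le1$. By \eqref{eq:minimal}, the invariant part of $PaP$ is $g(\sH)P$, where $g=[aP]/[P]$ on $\Sigma$. By Step 2,
\begin{equation}\label{eq:noatoms}
\sigma_{PaP-g(\sH)P}\text{ has no atoms},\qquad\sigma_{Pa(1-P)}(\{0\})=0 .
\end{equation}
By Proposition~\ref{prop:key}(b) and $[Q]\le2\delta$, we also have $|g-\bar a|\le C\delta$ on $\Sigma$.

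\emph{Step 4: return to $X_n$.} By Remark~\ref{rem:adapted}, $P$ has adapted representatives $P_n$ on $X_n$, with $L_n\le\log\Vol(X_n)$. We have
\[
\tr P\ge(1-2\delta)(\nu_m(I)-\delta),\qquad\lim_\cU\frac{\cN_n}{\Vol(X_n)}\le\nu_m(I).
\]
Since $\nu_m(I)$ is bounded away from zero, $\lim_\cU\rank P_n/\cN_n\ge1-C\delta$, and $\cN_n\asymp\Vol(X_n)$ along $\cU$.

Let $A_n=\sum_J\mu_J(a_n)P_n\one_J(H_n)$. This is the Hilbert--Schmidt projection of $P_na_nP_n$ onto the span of the operators $P_n\one_J(H_n)$. We claim that $A_n$ represents $gP=g(\sH)P$. Let $A$ be its class in the ultraproduct. Since $A$ is invariant under the flow,
\[
\|A\|_2^2=\langle A,PaP\rangle=\langle A,gP\rangle .
\]
For continuous $f$, the element $f(\sH)P$ is approximated by elements of the spans above. Hence $\langle f(\sH)P,A\rangle=\langle f(\sH)P,PaP\rangle=\langle f(\sH)P,gP\rangle$. By density, $\langle gP,A\rangle=\|gP\|_2^2$. The two identities give $A=gP$.

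So $T_n=P_na_nP_n-A_n$ represents $T=PaP-gP$. Its matrix elements are
\[
\langle\psi_j,T_n\psi_k\rangle=\langle P_n\psi_j,(a_n-\mu_j(a_n))P_n\psi_k\rangle .
\]
The measures $\Vol(X_n)^{-1}\sum_{j,k}|\langle\psi_j,T_n\psi_k\rangle|^2\delta_{s_j-s_k}$ converge weakly along $\cU$ to $\sigma_T$, because their Fourier transforms converge.

Let $\Omega_n(\kappa)$ be the supremum over $a$ and $\tau$ in (2). Suppose that $\lim_\cU\Omega_n(\kappa)>c>0$ for every $\kappa>0$. Then we can choose $\kappa_n\to0$ along $\cU$ with $\Omega_n(\kappa_n)>c$ on a set of $\cU$, and almost maximising $a_n$ and $\tau_n$. For this sequence of observables, $\sigma_T$ has an atom at $\lim_\cU\tau_n$, which contradicts \eqref{eq:noatoms}. Hence $\lim_{\kappa\to0}\lim_\cU\Omega_n(\kappa)=0$.

The expression in (1) is the diagonal matrix element of $T_n+P_na_nP_n^\perp+P_n^\perp a_nP_n$. So (1) holds along $\cU$, by \eqref{eq:noatoms} applied to almost maximising observables and their complex conjugates. For (3), note that
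\[
\sum_j|\mu_j(a_n)-\bar a_n|^2\le\|A_n-\bar a_nP_n\|^2_{\HS}+4\rank(\Pi_n-P_n),
\]
and use $|g-\bar a|\le C\delta$.

We have now established countably many limits along $\cU$, none of which depends on a choice of observables. They all hold along some subsequence. This contradicts the choice of the potentials.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Suppose that one of the limits fails along a subsequence, with some $a_n$, $\tau_n$ and $\kappa_n\to0$. Apply Theorem~\ref{thm:main} to this subsequence, with $\delta$ small. The rank bound and (3) give $\|\Pi_n(a_n-\bar a_n)\Pi_n-T_n\|_{\HS}^2\le C\delta\cN_n$ for large $n$. This contradicts (2).
\end{proof}

\section{Proof of the result for point clouds}\label{sec:cloud}

In this section the surfaces have a uniform spectral gap. The gap and the separation of the scatterers will prevent approximate solutions from concentrating on small sets. We use this twice: first to show that all energies are good, and then to show that $Q=0$. Note that \textbf{(SEP$_\eps$)} gives $V_n\ge-M-1$ for $\eps\le1$, and that it forces $\mathfrak m(V_n)\to0$ uniformly as $\eps\to0$. Differential operators act on a field $\Psi(y)$ in the variable $y$.

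\subsection{Approximate solutions spread out}

\begin{lemma}\label{lem:scatterer}
For each $\theta>0$ there are $L$ and $C_L$ with the following property. Let $V'$ be real and supported in $\overline{B(o,M)}$, with $|V'|\le M$, and let $E\in I$. Then every Hilbert space valued function $u$ satisfies
\[
\|u\|_{L^{3/2}(B(o,M))}\le\theta\|u\|_{L^{3/2}(B(o,L))}+C_L\|(-\Delta+V'-E)u\|_{L^{3/2}(B(o,L))} .
\]
\end{lemma}

\begin{proof}
Pairing $u$ with a Gaussian vector and taking moments of order $3/2$ reduces the claim to scalar $u$. Suppose that it fails for $L=C_L=1,2,\dots$. Elliptic estimates and weak-$*$ compactness of the potentials then give a nonzero $u\in L^{3/2}(\bH)$ with $(-\Delta+V'-E)u=0$, for some $V'$ and $E$ as in the statement. Outside $B(o,M)$, each angular Fourier mode of $u$ solves the free radial equation. A nonzero solution of that equation is asymptotic to $e^{-r/2}(be^{isr}+b'e^{-isr})$ with $(b,b')\ne0$, so it is not in $L^{3/2}$. Hence $u$ vanishes outside $B(o,M)$. By unique continuation $u=0$, a contradiction.
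\end{proof}

\begin{lemma}\label{lem:spread}
Let $V_m$ satisfy {\normalfont\textbf{(SEP$_{\eps_m}$)}} on $X_{n_m}$, with $\eps_m\to0$ and $n_m\to\infty$. Let $E_m\to E\in I$. If fields $\Psi_m$ satisfy
\[
\|\Psi_m\|_{3/2}=1,\qquad\|(H-E_m)\Psi_m\|_{3/2}\to0,
\]
then they are tame at energy $E$, and their type is not $(0,0)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:scatterer} around each scatterer. For large $m$, the balls of radius $L$ around the centres are disjoint, and each meets only one scatterer. Summing, and then letting $\theta\to0$, we get $\|V_m\Psi_m\|_{3/2}\to0$. So
\begin{equation}\label{eq:approx}
\|(\Delta+E)\Psi_m\|_{3/2}\to0 .
\end{equation}
This gives (T2). Write $F=|\Psi_m|$.

\emph{A Green's function that is small in one direction.} Let $G(r)$ be the free outgoing Green's function at energy $E$. The functions $G$, $\varphi_s$ and $\varphi_s'$ are each of the form $e^{-r/2}(be^{isr}+b'e^{-isr})+O(e^{-5r/2})$, and these expansions may be differentiated. The pairs $(b,b')$ for $\varphi_s$ and $\varphi_s'$ are linearly independent. So there are $b_0,b_1$ with $G+b_0\varphi_s+b_1\varphi_s'=O(e^{-5r/2})$. In polar coordinates $(r,\theta)$ about a point $x$, put
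\[
g=G(r)+b_0\varphi_s(r)+b_1\varphi_s'(r)\cos\theta .
\]
The last term is a derivative of the spherical function with respect to its centre. Hence $(-\Delta-E)g=\delta_x$, and
\[
|g|+|\partial_rg|\le Ce^{-r/2}(\theta^2+e^{-2r})\qquad(r\ge1,\ |\theta|\le\pi).
\]

Let $t\ge1$, and let $\mathcal R_x=\{y:t\le d(x,y)\le t+1\}$. For each $v\in\bH$, apply Green's formula to $y\mapsto\Psi_m(y)(v)$. Use $g$, cut off smoothly across $\mathcal R_x$, and measure $\theta$ from the direction of $v$. Take the $L^2$-norm in $v$ and use Minkowski's inequality. This gives
\begin{equation}\label{eq:green}
F(x)\le C\fint_{\mathcal R_x}F(x,y)\,dy+e(x),\qquad\|e\|_{3/2}\le C_t\|(\Delta+E)\Psi_m\|_{3/2},
\end{equation}
where
\[
F(x,y)^2=e^t\int_\bH\big(\angle_x(y,v)^2+e^{-2t}\big)^2\,|\Psi_m(y)(v)|^2\,dv .
\]
In a hyperbolic triangle, $\tan(\angle_x(y,v)/2)\tan(\angle_y(x,v)/2)\le e^{-d(x,y)}$. When $x$ is uniform in $\mathcal R_y$, the angle $\angle_y(x,v)$ is uniform in $[0,\pi]$. It follows that
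\[
\fint_{\mathcal R_y}F(x,y)^2\,dx\le CF(y)^2 .
\]

\emph{Use of the spectral gap.} Let $\mathcal B_t$ denote averaging over the annuli $\mathcal R_x$. Multiply \eqref{eq:green} by a function $\xi\ge0$ on $X_{n_m}$, integrate, and exchange $x$ and $y$. By the Cauchy--Schwarz inequality,
\[
\E(\xi F)\le C\,\E\big((\mathcal B_t\xi^2)^{1/2}F\big)+\|\xi\|_3\|e\|_{3/2}.
\]
By the spectral gap, the norm of $\mathcal B_t-\E$ on $L^2$ tends to zero as $t\to\infty$, uniformly in $m$. By interpolation with $L^1$, the same holds on $L^{3/2}$. Letting $t\to\infty$ slowly and using \eqref{eq:approx}, we obtain
\begin{equation}\label{eq:dual}
\E(\xi F)\le C\|\xi\|_2\|F\|_1+o(1)\|\xi\|_3,
\end{equation}
uniformly in $\xi$.

Take $\xi=\min(F,T_m)$, with $T_m\to\infty$ slowly. Then \eqref{eq:dual} gives $\|\min(F,T_m)\|_2\le C$. Since $\|F\one_{F>T_m}\|_1\le T_m^{-1/2}$, this proves (T1).

Taking $\xi=F^{1/2}$ gives $\|F\|_1\ge c>0$. Let $k\in C_c^\infty$ be radial about $o$, with $\int k\varphi_s=1$. By the mean value property, $\delta_o-k=(\Delta+E)k'$ for a compactly supported $k'\in L^1$. So \eqref{eq:approx} gives $\E\|\Psi_m(o)-\Psi_mk\|\to0$. Thus $\|\Psi_mk\|$ has mean at least $c/2$ for large $m$, and it is bounded in $L^{3/2}$. It therefore cannot tend to zero in probability, and the type is not $(0,0)$.
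\end{proof}

\subsection{A moment bound}

\begin{proposition}\label{prop:moment}
There are $\eps_1>0$, $n_1$ and $C$ such that $\E\,D_{E+i\eta}(o,o)^{3/2}\le C$ whenever {\normalfont\textbf{(SEP$_{\eps_1}$)}} holds, $n\ge n_1$, $E\in I$ and $0<\eta\le1$.
\end{proposition}

\begin{proof}
Write $\mathsf d(y)=D_z(y,y)$. If the claim fails, there are potentials satisfying \textbf{(SEP$_{1/m}$)} on $X_{n_m}$, with $n_m\ge m$, and points $z_m$ such that $\|\mathsf d\|_{3/2}\ge m^2$. We may assume that $E_m\to E$. Define
\[
w(x,y)=(\cosh d(x,y))^{-1/m},\qquad\Theta(y)=w(\cdot,y)D_z(\cdot,y),\qquad N=\|\Theta\|_{3/2},\qquad\Psi=\Theta/N .
\]
Since $(H-E_m)D_z=\eta\Re R_z$, we have $\|(H-E_m)D_z(\cdot,y)\|\le(\eta\,\mathsf d(y))^{1/2}$. The local elliptic estimate near $y$ then gives $\mathsf d\le C|\Theta|+C$. Hence $N\ge cm^2$ and $\E\,\mathsf d\le CN$ for large $m$.

The first two derivatives of $\log w$ are $O(1/m)$. So
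\[
|(H-E_m)\Psi|\le\tfrac Cm(|\nabla\Psi|+|\Psi|)+\mathsf d^{1/2}/N .
\]
A compactly supported parametrix for $\Delta$ gives $\|\nabla\Psi\|_{3/2}\le C(\|\Psi\|_{3/2}+\|\Delta\Psi\|_{3/2})$. As the potentials are bounded, it follows that $\|(H-E_m)\Psi\|_{3/2}\to0$. By Lemma~\ref{lem:spread}, $\Psi$ is tame, of some type $(\alpha^+,\alpha^-)\ne(0,0)$.

Let $\chi$ be remote and $f\in C_c^\infty$. Put $h=N^{-1}w(\cdot,o)\chi\Psi f$ and $u_m=D_zh$. Then
\[
u_m(y)=\Big\langle\Psi(y),\frac{w(\cdot,o)}{w(\cdot,y)}\,\chi\Psi f\Big\rangle,\qquad\Big|\log\frac{w(\cdot,o)}{w(\cdot,y)}\Big|\le\frac{d(o,y)}m .
\]
So $u_m$ converges to $u=(\alpha^+\Lambda^+_\chi+\alpha^-\Lambda^-_\chi)f$. The proof of \eqref{eq:decay} gives condition (iii) of Lemma~\ref{lem:wlimit} for large $m$. Condition (ii) holds because $\|(H-E_m)u_m\|\le\|h\|\le\|\Psi f\|/N$.

On the other hand, \eqref{eq:W1} and the Cauchy--Schwarz inequality give
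\[
|\cW(u_m,u_m)|\le\frac{\|\Psi f\|^2}{N^2}\int_{\supp\chi}w(x,o)^2\,\|\chi_0^{1/2}\Phi^+_z(x)\|^2\,dx .
\]
For $x\in\supp\chi$ we have $d(x,\supp\chi_0)\ge d(o,x)-C$. By \eqref{eq:sector}, the integral has mean at most
\[
C\,\E\,\mathsf d\int_\bH w(x,o)^2e^{-d(o,x)}\,dx\le CmN .
\]
Since $m/N\to0$, Lemma~\ref{lem:wlimit} gives $\cW(u,u)=0$. This holds for all remote $\chi$ and all $f$, which contradicts Lemma~\ref{lem:waves}(b).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:cloud}]
Suppose that no $\eps$ works. Then for each $m$ there are potentials satisfying \textbf{(SEP$_{1/m}$)}, integers $L_n\to\infty$, and an ultrafilter $\cU_m$ along which one of (1)--(3) fails for $P_n=\Pi_n$.

By Proposition~\ref{prop:moment}, the functions $K_m$ are uniformly bounded on $I$, and the variables $D_z(o,o)$ are uniformly integrable. So Proposition~\ref{prop:local} gives $\sup_I\omega_m\to0$. We may therefore take $\Sigma_m=I$ in Proposition~\ref{prop:key} and in Section~\ref{sec:proof}. We will show that $Q=0$ for large $m$. Then $P=\one_I(\sH)$. This projection is represented by $\Pi_n$, because $\nu_m$ has no atoms in $I$. Step 4 of Section~\ref{sec:proof} then applies with $P_n=\Pi_n$ and the given $L_n$, which is the desired contradiction.

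Suppose that $Q\ne0$ for infinitely many $m$. Represent $Q$ on $\bH$ by projections as in Remark~\ref{rem:adapted}, again written $Q$. Thus $\|[Q,H]\|\to0$ along $\cU_m$.

\emph{Step 1: the two parts do not interact.} Fix $m$ and $f\in C_c^\infty$. We claim that, for almost every $E\in I$,
\begin{equation}\label{eq:orth}
\langle Q\Phi_z^\pm f,\chi_0(1-Q)\Phi_z^\pm f\rangle\longrightarrow0\quad\text{in probability,}
\end{equation}
where the limit is taken first along $\cU_m$ and then as $\eta\to0$.

By \eqref{eq:sector}, we may modify $\chi_0$ in two distant half-planes around the endpoints of $\ell$. So it suffices to treat $\chi\in C(\cH)$ in place of $\chi_0$. Choose $W_l\in\cA$ with $0\le W_l\le1$ and $\sum_l\|W_l-Q\|_2<\infty$. Then $[(W_l-Q)^2]$ and $[(W_l-W_l^2)^2]$ tend to zero almost everywhere. By \eqref{eq:fatou}, for almost every $E$ and large $l$, the fields $(W_l-Q)\Phi^\pm$ and $(W_l-W_l^2)\Phi^\pm$ are small in $\|\cdot\|_2$ in our double limit. Up to small errors, the left side of \eqref{eq:orth} is therefore $\langle W_l\Phi^\pm f,\chi(1-W_l)\Phi^\pm f\rangle$. By Lemma~\ref{lem:locality} this is close to $\langle(W_l-W_l^2)\Phi^\pm f,\chi\Phi^\pm f\rangle$, which is small. This proves the claim.

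\emph{Step 2: normalising the small part.} Choose $E_m$ with $q_m=[Q](E_m)>0$, at which \eqref{eq:fatou} holds for $Q$ and \eqref{eq:orth} holds for a countable dense set of $f$. We may assume that $E_m\to E$. Put $N=\|Q\Phi_z^+\|_{3/2}$. By H\"older's inequality and Proposition~\ref{prop:moment},
\[
\tr(QD_z)=\|Q\Phi_z^+\|_2^2\le N\|\Phi_z^+\|_3\le CN .
\]
So $N\ge cq_m$ in the double limit, and this bound does not depend on $\eta$. We may therefore choose $\eta_m$ and $n_m$ so that $\eta_m^{1/2}/N\to0$, and so that the left side of \eqref{eq:orth} is $o(N^2)$ in probability. We also make $\|[Q,H]\|$ smaller than $\eta_m^{10}N^2$.

Put $\Psi=Q\Phi_z^+/N$. By \eqref{eq:basic}, $\|(H-E_m)\Psi\|_2\le C\eta_m^{1/2}/N\to0$. By Lemma~\ref{lem:spread}, $\Psi$ is tame and its type has sum $\gamma>0$. Consider
\[
u_m=\Psi^*\Psi f,\qquad u_m'=(\Phi_z^+)^*(1-Q)\Phi_z^+f=D_zf-N^2u_m .
\]
Along a subsequence, these converge to $\gamma\Lambda f$ and $\gamma'\Lambda f$, where $\gamma'=c(E)-\gamma\lim N^2$. We have $\E\|Q\Phi^+_zk_r\|^2\le\tr(QD_z)\le2\delta c(E)+o(1)$. Letting $r\to0$ shows that $\gamma\lim N^2\le2\delta c(E)$, so $\gamma'>0$. Both sequences satisfy the hypotheses of Lemma~\ref{lem:wlimit}. Hence
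\[
\cW(u_m,u_m')\longrightarrow\gamma\gamma'\,\cW(\Lambda f,\Lambda f)\quad\text{in probability.}
\]

By the choice of $\|[Q,H]\|$, we may commute $Q$ with the resolvents at the cost of an error $o(1)$. So \eqref{eq:W1} and \eqref{eq:orth} give
\[
\cW(u_m,u_m')=N^{-2}\,\cW\big(D_zQf,D_z(1-Q)f\big)+o(1)\longrightarrow0 .
\]
Therefore $\cW(\Lambda f,\Lambda f)=0$ for a dense set of $f$. This contradicts \eqref{eq:free} and Lemma~\ref{lem:waves}(a). Hence $Q=0$ for large $m$, and the theorem is proved.
\end{proof}

\end{document}
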